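\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\BR}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bk}{\mathbf k}
\newcommand{\bg}{\mathbf g}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bI}{\mathbf I}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
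\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\fn}{\mathfrak n}

\begin{document}
\title{Global existence and stability for compressible-incompressible two-phase flows with phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an incompressible liquid and its compressible vapor in a closed vessel in $\BR^N$, $N\ge2$. Both obey the Navier--Stokes--Fourier equations, and they exchange mass across a sharp interface with surface tension. We show that the sign of one explicit number decides the nonlinear stability of a bubble or a drop at rest. If it is positive, all small, smooth, compatible perturbations give rise to global solutions which converge exponentially to an equilibrium. If it is negative, the equilibrium is unstable. No symmetry, no sign of the phase flux and no Korteweg regularization is assumed. The known loss of regularity in the kinematic condition is overcome by writing the linearized density in terms of a transported potential.
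\end{abstract}

\section{Introduction}

A vapor bubble exchanges mass, momentum and heat with the surrounding liquid. A basic question in the study of cavitation and boiling is whether a slightly disturbed bubble returns to rest. Motivated by cavitation, Shibata \cite{S1} formulated a thermodynamically consistent model for this situation, in which the liquid is incompressible and the vapor is compressible. He stated a local existence theorem near a flat interface, based on the linear theory in \cite{S2}, and omitted the nonlinear estimates.

Watanabe \cite{W1,W2} pointed out an obstacle to those estimates. The normal velocity of the interface is $\jp{\rho\bu}\cdot\bn/\jp{\rho}$. It contains the trace of the vapor density, which solves a transport equation and is one derivative less regular than the linear theory requires. He therefore added a Korteweg stress, which smooths the density. There is a second difficulty. Near an equilibrium the phase flux has no sign, so the interface is neither a characteristic, nor an inflow, nor an outflow boundary for the density.

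In this paper we construct global solutions of the model without regularization and determine which nondegenerate spherical equilibria are stable. The main step is a change of unknown which turns the linearized density equation, together with its feedback through the interface, into a transport equation on $\BR^N$. The solution of that equation, multiplied by the phase flux, has a trace with no loss of derivatives, whatever the sign of the flux.

\section{Modeling}

We recall the model of \cite{S1}, which follows \cite{PSSS}. Let $\Omega\subset\BR^N$, $N\ge2$, be a bounded smooth domain. A closed hypersurface $\Gamma(t)\subset\Omega$ separates the liquid $\Omega_-(t)$ from the vapor $\Omega_+(t)$. Its unit normal $\bn$ points into the vapor, $V$ is its normal velocity, and $H=-\dv_\Gamma\bn$. We write $\jp f=f_--f_+$ for jumps and $\bw_{\tan}$ for the tangential part of a vector $\bw$.

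The liquid has constant density $\rho_-$. The free energies $\psi_-(\theta)$ and $\psi_+(\rho,\theta)$ are smooth. They determine the entropy $\eta=-\pd_\theta\psi$, the specific heat $\kappa=\theta\pd_\theta\eta$ and the vapor pressure $\pi_+=P=\rho^2\pd_\rho\psi_+$. The stress is
\[
\bT=\bS(\bu)-\pi\bI,\qquad \bS(\bu)=\mu(\nabla\bu+{}^T\nabla\bu)+\mu'(\dv\bu)\bI,\qquad \mu'_-=0 .
\]
The viscosities and the heat conductivity $d$ are smooth functions of $(\rho,\theta)$ in each phase, and the surface tension $\sigma$ is constant. We assume
\[
\mu,\ \ 2\mu+N\mu',\ \ d,\ \ \kappa,\ \ P_\rho,\ \ \sigma\ >0 .
\]
The equations in $\Omega_\pm(t)$ are
\begin{equation}\label{bulk}
\begin{gathered}
\pd_t\rho+\dv(\rho\bu)=0,\qquad \rho(\pd_t\bu+\bu\cdot\nabla\bu)=\DV\bT,\\
\rho\kappa(\pd_t\theta+\bu\cdot\nabla\theta)-\dv(d\nabla\theta)=\bS(\bu):\nabla\bu-\theta P_\theta\dv\bu .
\end{gathered}
\end{equation}
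The last term is absent in the liquid.\footnote{The coefficient $\theta P_\theta$ is the one which follows from the entropy balance in \cite[Section 2]{S1}. It differs from the coefficient printed in the final temperature equation there.} On $\Gamma(t)$, with the phase flux $j=\jp\bu\cdot\bn/\jp{1/\rho}$,
\begin{equation}\label{jump}
\begin{gathered}
\jp{\rho(\bu\cdot\bn-V)}=0,\qquad \jp\bu_{\tan}=0,\qquad \jp{\bT\bn}=j\jp\bu+\sigma H\bn,\\
\jp\psi+\tfrac12j^2\jp{\rho^{-2}}=\jp{\rho^{-1}\bn\cdot\bT\bn},\qquad \jp\theta=0,\qquad \jp{d\pd_n\theta}=j\jp{\theta\eta}.
\end{gathered}
\end{equation}
The vessel is rigid and insulated:
\begin{equation}\label{wall}
\bu=0,\qquad \pd_{n_\Omega}\theta=0\qquad\text{on }\pd\Omega .
\end{equation}
The mass $\mathsf M=\int\rho$ and the energy $\mathsf E=\int\rho(\frac12|\bu|^2+\psi+\theta\eta)+\sigma|\Gamma|$ are conserved. The entropy $\mathsf S=\int\rho\eta$ satisfies
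\begin{equation}\label{entropy}
\frac{d\mathsf S}{dt}=\int_\Omega\Bigl(\frac{\bS(\bu):\nabla\bu}{\theta}+\frac{d|\nabla\theta|^2}{\theta^2}\Bigr)dx .
\end{equation}

\section{Problem}

Fix an equilibrium $e$ whose interface is a sphere $\Sigma$ of radius $R$, bounding a closed ball in $\Omega$. The ball may contain either phase. Thus $\bu=0$, the quantities $\theta,\rho_+,\pi_-$ are constant, and
\[
\jp\pi=-\sigma H,\qquad \jp{\psi+\pi/\rho}=0 .
\]
We assume $0<\rho_+<\rho_-$ and denote the two phases of $e$ by $\Omega_\pm$. By the implicit function theorem, the nearby equilibria form a family $e(a)$, $a\in\BR^{N+2}$, with $e(0)=e$. It is parametrized by center, radius and temperature. With all quantities evaluated at $e$, put
\begin{equation}\label{number}
\ell=\rho_-\jp\eta+\frac{P_\theta\jp\rho}{\rho_+},\qquad
\CS=\frac{P_\rho\jp\rho^2}{\rho_+|\Omega_+|}+\frac{\theta\ell^2}{\int_\Omega\rho\kappa\,dx}-\frac{(N-1)\sigma}{R^2|\Sigma|}.
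\end{equation}

We describe $\Gamma(t)$ by its height $\mathsf h$ over $\Sigma$. All fields are pulled back by the Hanzawa map
\[
\Phi(t,x)=x+\chi_0(x)\mathsf h(t,\bar x)\bn_\Sigma(\bar x),
\]
where $\bar x$ is the point of $\Sigma$ nearest to $x$ and $\chi_0$ is a cutoff near $\Sigma$. Then \eqref{bulk}--\eqref{wall} becomes a system $F(z)=0$ for $z=(\rho_+,\bu,\pi_-,\theta,\mathsf h)$ on the fixed sets $\Omega_\pm$ and $\Sigma$. Regularity is always meant on each of these sets separately, up to the boundary.

Small initial data $(\rho_+,\bu,\theta,\mathsf h)|_{t=0}$ determine all time derivatives of $z$ at $t=0$ recursively. At each step the derivative of $\pi_-$ solves a Poisson equation. Its Dirichlet data come from the normal stress balance, and its Neumann data from the wall condition. Each derivative depends continuously on finitely many spatial derivatives of the data. Smooth data are called \emph{compatible} if the resulting Taylor series solves $F(z)=0$ formally.

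For example, add to $e(a)$ a perturbation of $(\rho_+,\bu_+)$ compactly supported in the vapor, and a perturbation of $\theta$ compactly supported in the two phases. Such data are compatible, because their Taylor series is stationary near $\Sigma\cup\pd\Omega$ and has $\bu_-=0$.

Our main result is the following.

\begin{theorem}\label{main}
\thetag1 Let $\CS>0$. There is $\gamma>0$ with the following property. For every $k\ge3$ and $\delta>0$ there are $k'$ and $\ep>0$ such that all compatible data within distance $\ep$ of $e$ in $C^{k'}$ admit a solution $z$ of \eqref{bulk}--\eqref{wall} on $[0,\infty)$ with
\[
\|z-e(a)\|_{C^k([t,t+1])}\le\delta e^{-\gamma t}\quad(t\ge0)
\]
for some $|a|\le\delta$. The norm is taken in space and time.

\thetag2 Let $\CS>0$. There is $k_1$ such that for all $M,\delta>0$ there is $\ep>0$ with the following property. Let $z$ be any solution on $[0,T)$ with $\|z\|_{C^{k_1}([0,T))}\le M$, whose data are within distance $\ep$ of $e$ in $C^0$. Then $\|z(t)-e\|_{C^{k_1-1}}\le\delta$ for all $t<T$. If $T=\infty$, then $z(t)$ converges exponentially to an equilibrium.

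\thetag3 Let $\CS<0$. There are $\delta>0$ and compatible data, arbitrarily close to $e$ in $C^\infty$, for which no solution satisfies $\|z-e\|_{C^3([0,\infty))}\le\delta$.
\end{theorem}

\begin{remark}
\thetag1 A bubble has $\CS>0$ whenever $NRP_\rho\jp\rho^2>(N-1)\sigma\rho_+$. A given drop has $\CS<0$ in every sufficiently large vessel. The case $\CS=0$ is not treated.

\thetag2 We do not claim uniqueness. The model prescribes no inflow value for $\rho_+$ where the liquid evaporates, and our construction selects one. Parts \thetag2 and \thetag3 of the theorem do not depend on any such selection.

\thetag3 For two incompressible phases with phase transition, stability was studied by Pr\"uss, Shimizu and Wilke \cite{PSW} and by Pr\"uss, Simonett and Zacher \cite{PSZ}. Pr\"uss and Simonett \cite{PS} proved the equivalence of dynamic and thermodynamic stability for compressible phases governed by Darcy's law. Our use of the constrained second variation follows these papers. The closest global result is Watanabe's \cite{W3}, for the model with Korteweg stress. For problems without phase transition see Denisova \cite{D} and, for a spherically symmetric gas bubble, Lai and Weinstein \cite{LW}.

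\thetag4 Continuing the transport equation across the interface is an idea from \cite{S1}; the existence theorem of that paper is not used. We also use Alinhac's good unknown \cite{A}, the effective viscous flux \cite{Ho}, and Moser's iteration \cite{M}. Weighted traces for transport equations go back at least to Cessenat \cite{C}. Playing decay in low norms against growth in high norms is familiar from \cite{GT}.
\end{remark}

\section{Maximal regularity at an equilibrium}

For $\lambda\in\mathbb C$ put $\omega=(1+|\lambda|)^{1/2}$ and $\|f\|_{\alpha,\lambda}=\|f\|_{H^\alpha}+\omega^\alpha\|f\|_{L_2}$. Let $K^\alpha_\tau$ be the space of functions $f$ which vanish for $t<0$ and satisfy $e^{-\tau t}f\in L_2(\BR,H^\alpha)\cap H^{\alpha/2}(\BR,L_2)$. In terms of the Laplace transform its norm is
\[
\|f\|_\alpha^2=\int_{\re\lambda=\tau}\|\hat f(\lambda)\|_{\alpha,\lambda}^2\,|d\lambda| .
\]
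The space $L_2H^\alpha$ carries the same weight. A trace costs $1/2$ in this scale, $\pd_t$ costs $2$, and
\begin{equation}\label{split}
\|f\|_\alpha\simeq\|f\|_{L_2H^\alpha}+\|\pd_tf\|_{\alpha-2}\qquad(\alpha\ge2).
\end{equation}
We write $|z|_\alpha$ for the supremum of all $|\pd_t^i\nabla^{i'}z|$ with $2i+i'\le\alpha$.

We call $z$ \emph{admissible} if its velocity vanishes on $\pd\Omega$ and the first two conditions in \eqref{jump} hold. We linearize $F$ at an admissible $z$ near $e$, which need not be a solution. From now on $\rho,\theta,\bar\bu,\bn,V$ and the material coefficients belong to $z$. Spatial derivatives are the Eulerian ones, pulled back by $\Phi$, while $\pd_t$ is taken in the fixed domain. Put
\begin{gather*}
D=\pd_t+(\bar\bu_+-\pd_t\Phi)\cdot\nabla,\qquad v=\bar\bu_+\cdot\bn-V,\qquad \pd^\circ=D-v\pd_n,\\
W(\bu)=\frac{\jp{\rho\bu}\cdot\bn}{\jp\rho},\qquad J(\bu)=\frac{\jp\bu\cdot\bn}{\jp{1/\rho}},\qquad \CA=-\Delta_\Gamma-\frac{N-1}{R^2}.
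\end{gather*}
The derivative $\pd^\circ$ is tangent to $\BR\times\Sigma$. Since $\bw_\pm\cdot\bn=W(\bw)+J(\bw)/\rho_\pm$, we have
\begin{equation}\label{green}
\jp{\bT\bn\cdot\bw}=\jp{\bT\bn}\cdot(\bw_{\tan}+W(\bw)\bn)+\jp{\rho^{-1}\bn\cdot\bT\bn}J(\bw)\quad\text{if }\jp\bw_{\tan}=0 .
\end{equation}

Given a variation $\dot z$, let $h=\dot\Phi\cdot\bn$ on $\Sigma$. Let $r,\bu,p_-,\vartheta$ be the Eulerian variations of density, velocity, liquid pressure and temperature; for instance $r=\dot\rho-\dot\Phi\cdot\nabla\rho$. Put $p_+=P_\rho r+P_\theta\vartheta$ and $\bT=\bS(\bu)-p\bI$.

A \emph{small coefficient} is a smooth function of $x$ and of finitely many derivatives of $z$ which vanishes for $z=e$. Functions on $\Sigma$ are extended along normals and cut off. The symbol $\langle\cdots\rangle$ denotes a linear combination of its arguments with small coefficients. Up to invertible factors on the right-hand side, $F'(z)\dot z=f$ consists of the density equation
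\begin{equation}\label{lin0}
Dr+\rho\dv\bu=\langle r,\bu,h\rangle+f_1\qquad\text{in }\Omega_+
\end{equation}
and the system
\begin{equation}\label{lin}
\begin{aligned}
\dv\bu&=\langle h\rangle+f_2&&\text{in }\Omega_-,\\
\rho\pd_t\bu-\DV\bT&=\langle \nabla(r,\bu,\vartheta),r,\bu,\vartheta,h\rangle+f_3&&\text{in }\Omega_\pm,\\
\rho\kappa\pd_t\vartheta-d\Delta\vartheta+\theta P_\theta\dv\bu&=\langle \nabla(r,\bu,\vartheta),r,\bu,\vartheta,h\rangle+f_4&&\text{in }\Omega_\pm,\\
\pd^\circ h-W(\bu)+vr/\jp\rho&=\langle h\rangle+f_5&&\text{on }\Sigma,\\
\jp\bu_{\tan}-\rho_-^{-1}\jp\rho\,v\nabla_\Gamma h&=\langle h\rangle+f_6&&\text{on }\Sigma,\\
\jp{\bT\bn}+\sigma(\CA h)\bn&=\langle r,\bu,\vartheta,h,\nabla_\Gamma h\rangle+f_7&&\text{on }\Sigma,\\
\jp{\rho^{-1}\bn\cdot\bT\bn}+\jp{\eta\vartheta}&=\langle r,\bu,\vartheta,h,\nabla_\Gamma h\rangle+f_8&&\text{on }\Sigma,\\
\jp\vartheta&=\langle h\rangle+f_9&&\text{on }\Sigma,\\
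\jp{d\pd_n\vartheta}-\jp{\theta\eta}J(\bu)&=\langle r,\bu,\vartheta,h,\nabla_\Gamma h\rangle+f_{10}&&\text{on }\Sigma,\\
\bu=0,\qquad \pd_{n_\Omega}\vartheta&=f_{11}&&\text{on }\pd\Omega .
\end{aligned}
\end{equation}
Here we used $\dot\bn=-\nabla_\Gamma h+\langle h\rangle$ and $\dot H=-\CA h+\langle h\rangle$. The terms $\dot\Phi\cdot\nabla F(z)$ are included in $\langle h\rangle$. In the equation for $f_8$, the contributions of $r$ through $\psi_+$ and through $1/\rho_+$ cancel at $e$. The equations for $f_5$ and $f_6$ use admissibility, which gives
\[
\jp{\rho(\bar\bu-\pd_t\Phi)}=\jp\rho(\bar\bu_+-\pd_t\Phi)_{\tan},\qquad \jp{\bar\bu}=-\rho_-^{-1}\jp\rho\,v\bn .
\]

For $y=(\bu,p_-,\vartheta,h)$ define
\begin{align*}
\|y\|_{Y^\alpha}&=\|(\bu,\vartheta,\dv\bu_-)\|_{\alpha+1}+\|\nabla p_-\|_{\alpha-1}+\|p_-|_\Sigma\|_{\alpha-\frac12}\\
&\quad+\|h\|_{\alpha+\frac32}+\|\pd_th\|_{\alpha+\frac12},\\
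\|f\|_{F^\alpha}&=\|f_1\|_\alpha+\|f_2\|_{\alpha+1}+\|(f_3,f_4)\|_{\alpha-1}+\|(f_5,f_6,f_9)\|_{\alpha+\frac12}\\
&\quad+\|(f_7,f_8,f_{10},f_{11})\|_{\alpha-\frac12}.
\end{align*}
We use the same notation for a fixed Laplace variable $\lambda$. In perturbation arguments we take the Piola transform $(\det\nabla\Phi)(\nabla\Phi)^{-1}\bu_-$ as the unknown in the liquid. The divergence then changes only by a scalar factor, and all changes of coefficients in \eqref{lin} are small operators from $Y^\alpha$ to $F^\alpha$.

We start with a stationary problem at a fixed time, in which $p_+=0$:
\begin{equation}\label{stat}
\begin{gathered}
-\DV\bT=\mathbf f\ \text{ in }\Omega_\pm,\qquad \dv\bu=f'\ \text{ in }\Omega_-,\qquad \bu=0\ \text{ on }\pd\Omega,\\
\jp\bu_{\tan}=\bk,\qquad \jp{\bT\bn}=\bg,\qquad \jp{\rho^{-1}\bn\cdot\bT\bn}=g'\quad\text{on }\Sigma .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:stat}
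For $\alpha\ge1$, problem \eqref{stat} has a unique solution $(\bu,p_-)\in H^{\alpha+1}\times H^\alpha$ for all $\mathbf f\in H^{\alpha-1}$, $f'\in H^\alpha$, $\bk\in H^{\alpha+1/2}$ and $\bg,g'\in H^{\alpha-1/2}$.

Let $\mathbf f,f',g'$ vanish and let $\bg=\sigma(\Delta_\Gamma h)\bn$. Then $W(\bu)$ and $\dv\bu_+|_\Sigma$ are given by classical pseudodifferential operators acting on $(h,\bk)$. There are smooth functions $k_0>0$, $\beta\in(0,1)$ and $\beta_1$ of $(\rho_+,\theta_\pm)$ such that, at the level of principal symbols,
\begin{equation}\label{symbol}
W(\bu)=-k_0|\xi|h\ \text{ if }\bk=0,\qquad
\rho_+\dv\bu_+-\beta\jp\rho|\xi|W(\bu)=\beta_1\,i\xi\cdot\bk .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of piecewise $H^1$ fields with $\dv\bw_-=0$, $\jp\bw_{\tan}=0$ and $\bw|_{\pd\Omega}=0$. Put $\mathfrak a(\bu,\bw)=\int\bS(\bu):\nabla\overline\bw$. If $\bw\in\mathcal V$ and $\mathfrak a(\bw,\bw)=0$, then $\bw$ is a rigid motion in each phase. It vanishes in the outer phase. In the inner phase it is normal to a sphere, or to a surface close to one, so it vanishes there too. By Korn's inequality $\mathfrak a$ is coercive on $\mathcal V$. After lifting $f'$ and $\bk$, existence and uniqueness follow from \eqref{green} and the Lax--Milgram lemma.

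The same energy identity for two half spaces verifies the complementing condition. Thus \eqref{stat} is elliptic. It has the stated regularity, and its boundary operators are pseudodifferential, with principal symbols obtained by freezing coefficients \cite{ADN}, \cite[Chapter 20]{H}.

To compute the symbols, let $|\xi|=1$ and $\bk=0$, and let the vapor occupy $x_N>0$. Put $\nu=(\mu_++\mu_+')/\mu_+$, which is positive. The functions $\dv\bu_+=Xe^{-x_N}$ and $p_-=p_0e^{x_N}$ are harmonic modes, and
\[
u_{+N}=(w_+-\tfrac\nu2Xx_N)e^{-x_N},\qquad u_{-N}=(w_-+\tfrac{p_0}{2\mu_-}x_N)e^{x_N}.
\]
At $x_N=0$ the tangential divergence of $\bu$ equals $X'=w_++(1+\frac\nu2)X$ on both sides. There we find
\begin{align*}
T_{+NN}&=-\mu_+(2w_++X),& \pd_NT_{+NN}&=2\mu_+w_++\mu_+(1+\nu)X,\\
T_{-NN}&=2\mu_-w_-,& \pd_NT_{-NN}&=-2\mu_-X' .
\end{align*}
Continuity of the tangential stress and $\DV\bT=0$ give $\jp{\pd_NT_{NN}}=0$. Hence
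\[
X=-Aw_+,\qquad A=\frac{2(\mu_++\mu_-)}{\mu_+(1+\nu)+\mu_-(2+\nu)}\in(0,2).
\]
The two normal conditions give $T_{\pm NN}=-\sigma\rho_\pm h/\jp\rho$. Solving for $w_\pm$, we obtain \eqref{symbol} for $\bk=0$ with
\[
k_0=\frac{\sigma}{\jp\rho^2}\Bigl(\frac{\rho_-^2}{2\mu_-}+\frac{\rho_+^2}{\mu_+(2-A)}\Bigr),\qquad
\beta=A\Bigl(1+\frac{\rho_-^2}{\rho_+^2}\,\frac{\mu_+(2-A)}{2\mu_-}\Bigr)^{-1}.
\]
We have $\beta<1$ because $\rho_+<\rho_-$ and $A(\mu_++2\mu_-)<2(\mu_++\mu_-)$. The contribution of $\bk$ to the second expression in \eqref{symbol} is linear in $\bk$, homogeneous of degree one in $\xi$, and invariant under $O(N-1)$. It is therefore a multiple of $i\xi\cdot\bk$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $z=e$ and $r=0$. There is $\lambda_0$ such that for all $\alpha\ge2$, $\re\lambda\ge-1$ and $|\lambda|\ge\lambda_0$, the Laplace transform of \eqref{lin} is uniquely solvable, with $\|y\|_{Y^\alpha}\le C_\alpha\|f\|_{F^\alpha}$.

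With a larger $\lambda_0$, still independent of $\alpha$, this remains true after adding any operator which is bounded from $Y^{\alpha-1}$ to $F^\alpha$ for all $\alpha\ge2$, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
Such an operator has norm $O(\omega^{-1})$ from $Y^\alpha$ to $F^\alpha$. A Neumann series absorbs it for $2\le\alpha\le3$, and higher regularity follows by induction with the same $\lambda_0$. We may therefore drop the coupling between $\bu$ and $\vartheta$, and replace $\CA$ by $\Lambda^2=1-\Delta_\Sigma$. The problem for $\vartheta$ is then the standard parabolic transmission problem \cite{AV}. By lifting we may also assume $f_2=f_6=0$.

What remains is $\lambda h=W(\bu)+f_5$ together with
\[
\lambda(\rho\bu,\bw)+\mathfrak a(\bu,\bw)+\sigma(\Lambda^2h,W(\bw))=O(B\|\bw\|_{1,\lambda})\qquad(\bw\in\mathcal V),
\]
where $B=\omega^{-1}\|f_3\|_{L_2}+\omega^{-1/2}\|(f_7,f_8)\|_{L_2}+\|f_5\|_{H^{1/2}}$. Put $X=\|\bu\|_{H^1}+B$. Then $|\lambda|\|h\|_{H^{1/2}}\lesssim X$.

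Using harmonic extension, choose $\bw$ supported in the vapor with $W(\bw)=\Lambda h$, $\|\bw\|_{H^1}\lesssim\|h\|_{H^{3/2}}$ and $\|\bw\|_{L_2}\lesssim\|h\|_{H^{1/2}}$. This test function gives $\|h\|_{H^{3/2}}\lesssim X$, and so $|\lambda|\|h\|_{H^1}^2\lesssim X^2$. The choice $\bw=\bu$ gives
\[
\lambda(\rho\bu,\bu)+\mathfrak a(\bu,\bu)+\sigma\bar\lambda\|\Lambda h\|_{L_2}^2=O\bigl(B(X+\omega\|\bu\|_{L_2})\bigr).
\]
It follows that $|\lambda|\|\bu\|_{L_2}^2\lesssim X^2$. The real part then yields $X^2\lesssim|\lambda|^{-1}X^2+BX$. So for large $|\lambda|$,
\begin{equation}\label{base}
\|\bu\|_{1,\lambda}+\|h\|_{H^{3/2}}\lesssim B\lesssim\omega^{-\alpha}\|f\|_{F^\alpha}.
\end{equation}

Next apply Lemma \ref{lem:stat} with $\lambda\rho\bu$ as part of the force. The kinematic equation becomes an equation for $(\lambda+k_0\Lambda)h$, and we get
\begin{multline*}
\|\bu\|_{H^{\alpha+1}}+\|h\|_{H^{\alpha+3/2}}+|\lambda|\|h\|_{H^{\alpha+1/2}}\\
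\lesssim\|f\|_{F^\alpha}+|\lambda|\|\bu\|_{H^{\alpha-1}}+\|h\|_{H^{\alpha+1/2}} .
\end{multline*}
Interpolation and \eqref{base} absorb the last two terms, with no further restriction on $\lambda$. The remaining parts of the norms of $h$ and $p_-$ are read off from the equations. For fixed $\lambda$, the problem is a compact perturbation of a triangular system whose diagonal consists of \eqref{stat} and $k_0\Lambda$. It has index zero, so the estimate implies existence.
\end{proof}

Fix a smooth function $\chi(t)$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$.

\begin{theorem}\label{thm:eq}
Let $\CS>0$. There is $\gamma\in(0,1)$ with the following property. Let $\alpha\ge2$, let $\tau\ge-\gamma$ be nonzero, and let $|a|$ be small, depending on $\alpha$ and $\tau$. Then for data $f\in F^\alpha$ with weight $\tau$, the equation $F'(e(a))\dot z=f$ has a unique solution of the form $\dot z=\chi e'(a)\dot a+(r,y)$, where $\dot a=0$ if $\tau>0$, with
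\[
|\dot a|+\|r\|_\alpha+\|\pd_tr\|_\alpha+\|y\|_{Y^\alpha}\le C\|f\|_{F^\alpha}.
\]
\end{theorem}

\begin{proof}
The claim is that a certain operator, which depends continuously on $a$, is an isomorphism. So it suffices to take $a=0$. For $\re\lambda\ge-1$ and large $|\lambda|$, insert $r=(f_1-\rho\dv\bu)/\lambda$ in Lemma \ref{lem:block}. This gives a uniformly bounded inverse.

Now fix $\lambda$ and put $\lambda'=\lambda/(\rho_+P_\rho)$. Modulo compact terms, $\vartheta$ solves a Laplace transmission problem and $h$ is determined by the normal stress balance. The pair $(\bu,p_\pm)$ solves the problem in which
\[
\DV\bT,\quad \dv\bu_-,\quad \dv\bu_++\lambda'p_+
\]
are prescribed in the phases, and $W(\bu)$, $\jp\bu_{\tan}$, $\jp{\bT\bn}_{\tan}$, $\jp{\rho^{-1}\bn\cdot\bT\bn}$ on $\Sigma$. Consider a Fourier mode of the homogeneous problem in the whole space or in half spaces. By \eqref{green} it satisfies $\mathfrak a(\bu,\bu)+\re\lambda'\|p_+\|^2=0$. Also $\nabla p_+=\DV\bS(\bu)$ gives $\|p_+\|\lesssim\|\nabla\bu\|$. Hence the problem is elliptic for $\re\lambda>-\gamma_0$, with some $\gamma_0\in(0,1)$. By the analytic Fredholm theorem its inverse is meromorphic there. It has finitely many poles, and by elliptic regularity they do not depend on $\alpha$.

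To locate the poles, consider the homogeneous evolution problem. Integrating the equations for $r$ and $\vartheta$, and using $\int_\Sigma\bu_-\cdot\bn=0$, we see that
\[
I_1=\int_{\Omega_+}r+\jp\rho\int_\Sigma h,\qquad I_2=\int_\Omega\frac{\rho\kappa}\theta\vartheta+\ell\int_\Sigma h
\]
are conserved. By \eqref{green},
\begin{equation}\label{energy}
\begin{gathered}
\frac12\frac{dQ}{dt}=-\mathfrak a(\bu,\bu)-\int_\Omega\frac d\theta|\nabla\vartheta|^2,\\
Q=\int_\Omega\Bigl(\rho|\bu|^2+\frac{\rho\kappa}{\theta}|\vartheta|^2\Bigr)+\int_{\Omega_+}\frac{P_\rho}{\rho}|r|^2+\sigma(\CA h,h).
\end{gathered}
\end{equation}
On functions of mean zero, $\CA$ is nonnegative and its kernel consists of the first spherical harmonics. If $I_1=I_2=0$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{Q}
Q\ge\CS\Bigl|\int_\Sigma h\Bigr|^2,\quad\text{with equality if $\bu=0$ and $r,\vartheta,h$ are constant.}
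\end{equation}
Since $\CS>0$, the form $Q$ is nonnegative on $\{I_1=I_2=0\}$ and vanishes there only on translations of the sphere.

Let $e^{\lambda t}\dot z_0$ be a solution with $\re\lambda\ge0$. If $\lambda\ne0$, then $I_1=I_2=0$, and \eqref{energy} forces $\bu=0$ and $\nabla\vartheta=0$. The equations then give $\dot z_0=0$. If $\lambda=0$, then again $\bu=0$. The quantities $\vartheta,r,p_-$ are constant, and
\begin{equation}\label{kernel}
\sigma\CA h=\jp p,\qquad \jp{p/\rho}=\jp\eta\vartheta .
\end{equation}
Thus the kernel is the range of $e'(0)$.

Suppose that $\dot z_1+t\dot z_0$ is a solution, with $\dot z_0$ in the kernel. Then $I_1$ and $I_2$ vanish on $\dot z_0$. The right side of \eqref{energy} is constant in time, so $Q(\dot z_0)=0$ and $\dot z_0$ is a translation. Hence $Q(\dot z_1+t\dot z_0)$ is constant, so $\bu_1=0$ and $h_0=W(\bu_1)=0$.

We conclude that, for some $\gamma>0$, the only pole in $\re\lambda\ge-\gamma$ is a simple pole at $0$. The theorem follows from the Paley--Wiener theorem. For $\tau<0$ one first subtracts $\hat\chi(\lambda)$ times the residue.
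\end{proof}

\section{Solution operators near an equilibrium}

For $z\ne e$ the term $vr$ in the kinematic equation is not a perturbation. Indeed $r\in K^\alpha$ has its trace in $K^{\alpha-1/2}$, whereas $f_5$ must lie in $K^{\alpha+1/2}$. This is the regularity loss. The following theorem overcomes it.

\begin{theorem}\label{thm:var}
There are $\tau\ge1$ and $m\in\mathbb N$ with the following property. For every $\alpha_1$ there are $\ep,C>0$ such that, if $z$ is smooth and admissible for $t\in\BR$ with $|z-e|_m\le\ep$, and $f\in\bigcap_\alpha K^\alpha_\tau$ has $f_5=f_6=0$, then $F'(z)\dot z=f$ has a solution satisfying
\begin{equation}\label{tame}
\|\dot z\|_\alpha\le C\bigl(\|f\|_{\alpha+m}+|z-e|_{\alpha+m}\|f\|_m\bigr)\qquad(0\le\alpha\le\alpha_1).
\end{equation}
\end{theorem}

It is essential for Section 6 that the growth rate $\tau$ does not depend on $\alpha_1$.

\subsection{Norms and auxiliary operators}

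Fix an even integer $s\ge8$, and put $k=s-8$ and $\Theta=1+\ep^{-1}|z-e|_{k+m}$. Here $m$ is large and independent of $s$. For $|\alpha-s|\le4$ define
\[
\|f\|^*_\alpha=\|f\|_\alpha+\Theta\|f\|_{\alpha-k},
\]
and define starred norms on $L_2H^\alpha$ and $Y^\alpha$ in the same way. Unless stated otherwise, bounds and orders of operators refer to these norms. Constants $C$ may depend on $s$, but not on $z$, $\ep$, $\Theta$ or on large $\tau$. Constants $C_0$ do not depend on $s$ either.

The product estimate $\|cf\|_\alpha\lesssim|c|_0\|f\|_\alpha+|c|_{\alpha+4}\|f\|_0$ and the chain rule show that multiplication by a small coefficient $c$ has norm $O(\ep)$.

Choose a smooth function $\zeta_0$ on $\BR^N$ which vanishes only on $\Sigma$, equals the signed distance near $\Sigma$, is positive in $\Omega_+$, and is locally constant outside a collar of $\Sigma$. Let $\zeta=(1+\text{small coefficient})\zeta_0$ be such that $\nabla\zeta=\bn$ on $\Sigma$ and $\zeta=\zeta_0$ outside the collar. Extend $\pd_n$ as $\nabla\zeta\cdot\nabla$.

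Let $E$ be a Seeley extension \cite{Se} from $\Omega_+$ to $\BR^N$. In the normal variable it has the form $\sum a_if(-b_ix_N)$, with cutoffs. We choose it with $\sum a_i(-b_i)^n=1$ for all $n\ge-1$. Then $\zeta_0E=E'\zeta_0$ near $\Sigma$, with another Seeley extension $E'$. We extend the coefficients of $D$ by $E$, and we extend $v$ to $\BR^N$ as $v=D\zeta$.

Let $Z$ be the operator $(1-\Delta_{\pd\Omega_+})^{k/2}$ of the fixed surface $\pd\Omega_+$. We let it act tangentially in a two-sided collar and cut it off. The cutoff equals one where $E$ reflects, so that $ZE=EZ$.

Let $\beta$ be as in Lemma \ref{lem:stat}, extended to $\Omega_+$ as a constant plus a small coefficient. Put
\[
q=1-\beta\in(0,1),\qquad c=\beta\jp\rho,\qquad \CL=(1-q^2)\pd_n^2+q^2(\Delta-\pd_t).
\]
For a function $g$ on $\Sigma$, let $\CP g$ solve $(\pd_t-\Delta)\CP g=0$ in $\Omega_+$ with trace $g$, and put $\CN g=-\pd_n\CP g|_\Sigma$. For a function $g$ on $\Omega_+$, let $\phi=\CR g$ solve
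\[
\CL\phi=g\ \text{ in }\Omega_+,\qquad \pd_n\phi-q\CN\phi=0\ \text{ on }\Sigma .
\]
If the vapor touches the wall, both problems carry zero Dirichlet data there.

Written for the pair $(\phi,\CP\phi)$, the second problem is a parabolic system with local boundary conditions. Its Lopatinskii determinant is $2q(\lambda+|\xi|^2)^{1/2}$. By \cite{AV}, the operators $\CP,\CN,\CR$ at $e$ have orders $-\frac12,1,-2$ in the scale $K^\alpha_\tau$, uniformly for large $\tau$. Our change of unknown is
\begin{equation}\label{J}
\CJ\phi=\CL\phi+\CP\bigl(\beta\CN(\pd_n\phi-q\CN\phi)\bigr).
\end{equation}
It has order $2$, and $\CJ\CR=I$.

\begin{lemma}\label{lem:calc}
Let $\CO$ be a composition of differential operators, traces and the operators $\CP$ and $\CR$, with orders adding up to $n$.
\begin{enumerate}
\item $\CO$ has order $n$, and differs by $O(\ep)$ from its value at $e$.
\item The commutator of $\CO$ with a small coefficient has order $n-1$ and norm $O(\ep)$. If $B$ has small coefficients and is tangent to the boundary, then $[\pd_t+B\cdot\nabla,\CO]$ has order $n$ and norm $O(\ep)$.
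\item $\|[Z,\CO]f\|_{\alpha-k}\le C\|f\|^*_{\alpha+n-1}$.
\end{enumerate}
In the scale $L_2H^\alpha$, assertions 1 and 3 also hold for compositions of spatial derivatives, traces, harmonic extension and the solution operator of \eqref{stat}.
\end{lemma}

\begin{proof}
For differential operators and traces, use the Leibniz rule and the product estimate. Let $\CB$ be one of the boundary value problems involved. It is invertible at $e$ on both levels of the starred norm, so it is invertible at $z$ by a Neumann series. The commutators of its inverse are given by $[X,\CB^{-1}]=-\CB^{-1}[X,\CB]\CB^{-1}$. The assertions are stable under composition.
\end{proof}

\begin{lemma}\label{lem:id}
\thetag1 $\zeta\CP$ has order $-\frac32$, and $\zeta\CR\CP$ has order $-\frac72$.

\thetag2 $\CN^2-(\pd_t-\Delta_\Gamma)$ has order $1$.

\thetag3 $D\CP-\CP(\pd^\circ-v\CN)$ has order $-\frac12$ and norm $O(\ep)$.

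\thetag4 Up to an operator of order $2$ and norm $O(\ep)$,
\begin{equation}\label{key}
D\CJ\phi+\CP\bigl(\beta\CN(v\CJ\phi)\bigr)=\CJ D\phi .
\end{equation}
\end{lemma}

\begin{proof}
\thetag1 The functions $\zeta\CP g$ and $\zeta\CR\CP g$ vanish on $\pd\Omega_+$, and the commutators of $\zeta$ with $\pd_t-\Delta$ and $\CL$ have order one. Apply the Dirichlet estimates to the first function and then to the second.

\thetag2 The commutator $[\pd_t-\Delta,\pd_n]$ has order two, so $\pd_n\CP+\CP\CN$ has order $-\frac12$. Hence $\pd_n^2\CP|_\Sigma-\CN^2$ has order one. Now use that $\Delta=\pd_n^2+\Delta_\Gamma$ on $\Sigma$, up to first order terms.

\thetag3 The trace of $D\CP g$ is $\pd^\circ g-v\CN g$ on $\Sigma$ and zero on the wall. The commutator $[\pd_t-\Delta,D]$ has order two and small coefficients.

\thetag4 The commutator $[D,\CL]$ is an allowed error. Put $g=\beta\CN(\pd_n-q\CN)\phi$. Since $D=\pd^\circ+v\pd_n$ on $\Sigma$, Lemma \ref{lem:calc} shows that, up to allowed errors,
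\[
\beta\CN(\pd_n-q\CN)D\phi=\pd^\circ g+v\beta\CN(\pd_n^2\phi-q\CN\pd_n\phi).
\]
By \thetag3 and $1-q=\beta$ we get, again up to allowed errors,
\[
\CJ D\phi-D\CJ\phi=\CP\bigl(v\beta\CN(\pd_n^2\phi+\beta\CN\pd_n\phi-q\CN^2\phi)\bigr).
\]
On the other hand, \thetag2 shows that up to terms of one order less,
\[
\CJ\phi|_\Sigma=\pd_n^2\phi-q^2\CN^2\phi+\beta\CN\pd_n\phi-\beta q\CN^2\phi .
\]
Since $q^2+\beta q=q$, this proves \eqref{key}.
\end{proof}

\subsection{The transport equation}

Let $b$ be the value of $\rho_+P_\rho/(2\mu_++\mu_+')$ at $e$. For a pair $G=(G_0,G_1)$ and a function $\phi$ on $\BR\times\BR^N$ put
\[
\|G\|^*=\|G_0\|^*_{s+2}+\|G_1\|^*_{s+\frac32}+\|\zeta G_1\|^*_{s+\frac52},\qquad
\|\phi\|^*_{X^\alpha}=\|\phi\|^*_\alpha+\|\pd_t\phi\|^*_{\alpha-1}.
\]
Thus $G_1$ is half a derivative less regular than $G_0$, but only at $\Sigma$.

\begin{lemma}\label{lem:tr}
The solution of $(D+b)\phi=G_0+vG_1$ which vanishes for $t<0$ satisfies
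\[
\|\phi\|^*_{X^{s+2}}\le C\bigl(\tau^{-1/2}\|G_0\|^*_{s+2}+\ep^{1/2}\|G\|^*\bigr),\qquad
\|v\CJ\phi|_\Sigma\|^*_s\le C\ep^{1/2}\|G\|^* .
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $G$ is smooth. Let $\Delta_i$, $i\ge0$, be the spatial Littlewood--Paley projections, and put $\varpi_i=(1+4^i\zeta^2)^{1/2}$. Then $\phi_i=\Delta_i\phi$ solves
\[
(D+b)\phi_i=H_i+v\Delta_iG_1,\qquad H_i=\Delta_iG_0+[D,\Delta_i]\phi+[\Delta_i,v]G_1 .
\]
We have $|v|+|Dv|\le C_1\ep$. Multiply the equation by $e^{-2\tau t}M_i\phi_i$, where
\[
M_i=1-\frac{v\arctan(2^i\zeta)}{4C_1\ep}\in[\tfrac12,\tfrac32],\qquad
-DM_i=\frac{2^iv^2}{4C_1\ep\varpi_i^2}+O(1).
\]
The main term of $-DM_i$ is nonnegative whatever the sign of $v$. Integration by parts gives, in the weighted space-time $L_2$ norm,
\begin{equation}\label{mult}
\tau\|\phi_i\|^2+\ep^{-1}2^i\|\varpi_i^{-1}v\phi_i\|^2\lesssim\tau^{-1}\|H_i\|^2+\ep2^{-i}\|\varpi_i\Delta_iG_1\|^2 .
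\end{equation}

Multiply \eqref{mult} by $w_i^2$, where $w_i=2^{(s+2)i}+\Theta2^{10i}$, and sum over $i$. The commutator of $\Delta_i$ with a function gains one derivative \cite[Section 2.10]{BCD}. Hence
\begin{gather*}
\sum w_i^2\|H_i\|^2\lesssim\bigl(\|G_0\|^*_{s+2}+\ep\|\phi\|^*_{L_2H^{s+2}}+\ep\|G\|^*\bigr)^2,\\
\sum w_i^22^{-i}\|\varpi_i\Delta_iG_1\|^2\lesssim(\|G\|^*)^2 .
\end{gather*}
This bounds $\phi$ in $L_2H^{s+2}$. Since $|\lambda+b|\ge|\lambda|$, the equation gives
\[
\|\pd_t\phi\|^*_{s+1}\lesssim\tau^{-1/2}\|G_0\|^*_{s+2}+\ep\|G\|^*+\ep\|\phi\|^*_{s+2}.
\]
With \eqref{split}, the first estimate follows.

For $g_i=\Delta_i(v\phi)$, the second term in \eqref{mult} yields
\[
\sum w_i^22^i\|\varpi_i^{-1}g_i\|^2\lesssim\ep(\|G\|^*)^2 .
\]
The function $g_i$ has frequencies $\lesssim2^i$, and $\varpi_i(x)\lesssim\varpi_i(x')(1+2^i|x-x'|)$. So Bernstein's inequality holds with the weight $\varpi_i^{-1}$. The trace inequality on the strip $|\zeta|<2^{-i}$ then gives
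\[
\|\nabla^ng_i|_\Sigma\|\lesssim2^{ni}\,2^{i/2}\|\varpi_i^{-1}g_i\|\qquad(n\ge0).
\]
By dyadic summation, the trace of $\nabla^n(v\phi)$ is $O(\ep^{1/2}\|G\|^*)$ in $L_2H^{s+2-n}(\Sigma)$ for $n=0,1,2$. The same bound holds in $K^{s+2-n}_\tau$, because $\|\pd_t(v\phi)\|^*_{s+1}\lesssim\ep\|G\|^*$. These bounds control $\CJ(v\phi)|_\Sigma$ in $K^s_\tau$. Finally, $[v,\CJ]$ has order one and norm $O(\ep)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}

We look for the density in the form
\begin{equation}\label{ansatz}
r=\CJ\phi-\CP(c\CN h),\qquad (D+b)\phi=G_0+vG_1 ,
\end{equation}
and we find $G$ as the fixed point of an affine map. In Steps 1--4 we estimate its linear part, so we put $f=0$. We write
\[
\fn=\|\phi\|^*_{X^{s+3/2}}+\ep^{1/2}\|G\|^* .
\]

\emph{Step 1. The parabolic part.} Insert \eqref{ansatz} in \eqref{lin} and regard the terms with $\CJ\phi$ as data. At $e$, the terms containing $\CP(c\CN h)$ are bounded from $Y^{\alpha-1}$ to $F^\alpha$. So Lemma \ref{lem:block} applies for large $\tau$, independent of $s$. Passing from $e$ to $z$ is an $O(\ep)$ perturbation.

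We solve at the level $\alpha=s-\frac12$. The kinematic datum $v\CJ\phi/\jp\rho$ must then lie in $K^s_\tau$, and this is provided by Lemma \ref{lem:tr}. The other data need only $\CJ\phi\in K^{s-1/2}_\tau$. Next we differentiate the system in time and solve at the level $s-2$. Here the ordinary trace theorem gives $\|\pd_t(v\CJ\phi)|_\Sigma\|^*_{s-3/2}\lesssim\ep\|\phi\|^*_{X^{s+2}}$. We obtain
\begin{equation}\label{y}
\|y\|^*_{Y^{s-1/2}}+\|\pd_ty\|^*_{Y^{s-2}}\le C\fn .
\end{equation}
In particular $\bu,\vartheta\in K^{s+1/2}_\tau$, $\pd_t\bu\in K^{s-1}_\tau$, $h\in K^{s+1}_\tau$ and $\pd_th\in K^s_\tau$, all with norm $O(\fn)$.

\emph{Step 2. The density equation.} In this step $\equiv$ means equality up to $O(\fn)$ in $K^s_\tau$ on $\Omega_+$. By Lemma \ref{lem:id}\,\thetag3 and the kinematic equation,
\begin{align*}
D\CP(c\CN h)&\equiv\CP(c\CN\pd^\circ h-cv\CN^2h)\\
&\equiv\CP\bigl(c\CN W(\bu)-\beta\CN(v\CJ\phi)-qcv\CN^2h\bigr).
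\end{align*}
Subtract this from the expression for $D\CJ\phi$ given by \eqref{key}. The terms containing $v\CJ\phi$ cancel. By Lemma \ref{lem:id}\,\thetag2 and the bound for $\pd_th$,
\[
Dr\equiv\CJ D\phi-\CP\bigl(c\CN W(\bu)+qcv\Delta_\Gamma h\bigr).
\]
Put $\beta_2=\beta_1\jp\rho/\rho_-$ and $g_1=(\beta_2-qc)\Delta_\Gamma h$, so that $\|g_1\|^*_{s-1}\le C\fn$. Define $g_0$ by the exact identity
\begin{equation}\label{res}
Dr+\rho\dv\bu-\langle r,\bu,h\rangle=\CJ(D+b)\phi+g_0+v\CP g_1 ,
\end{equation}
where the bracket is the one in \eqref{lin0}. Then
\[
g_0\equiv g:=\rho\dv\bu-b\CJ\phi-\CP\bigl(c\CN W(\bu)+\beta_2v\Delta_\Gamma h\bigr).
\]

\emph{Step 3. Regularity of $g$.} Termwise, $g$ lies only in $K^{s-1/2}_\tau$. We show that it is half a derivative better. By \eqref{y}, the time derivative of each of its three terms is $O(\fn)$ in $K^{s-2}_\tau$. In view of \eqref{split} it remains to estimate $g$ in $L_2H^s$.

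The divergence of the momentum equation shows that $(2\mu+\mu')\Delta\dv\bu-P_\rho\Delta r$ is $O(\fn)$ in $L_2H^{s-2}$. By the choice of $b$ and by $\Delta\CP=\pd_t\CP$, the same holds for $\Delta g$.

To find the boundary values of $g$, view \eqref{lin} at each time as an instance of \eqref{stat}, and split $\bu=\bu^\sharp+\bu^\flat+\bu'$ as follows.
\begin{itemize}
\item $\bu^\sharp$ has the data $\bg=\sigma(\Delta_\Gamma h)\bn$ and $\bk=\rho_-^{-1}\jp\rho v\nabla_\Gamma h$.
\item $\bu^\flat$ has the force and the stresses produced by the vapor pressure $P_\rho\CJ\phi$.
\item $\bu'$ has all remaining data, including $\rho\pd_t\bu$. By \eqref{y} it is $O(\fn)$ in $L_2H^{s+1}$.
\end{itemize}
Let $\CP_0$ and $\CN_0$ be the harmonic analogues of $\CP$ and $\CN$. We have $\Delta(\CP-\CP_0)W(\bu)=\pd_t\CP W(\bu)$, which is $O(\fn)$ in $L_2H^{s-1}$. Hence $(\CN-\CN_0)W(\bu)$ is $O(\fn)$ in $L_2H^{s-1/2}$, and we may replace $\CN$ by $\CN_0$ in the boundary values of $g$.

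The contribution of $h$ to these boundary values is then
\[
\CO h=\bigl(\rho\dv\bu^\sharp-\CP_0(c\CN_0W(\bu^\sharp)+\beta_2v\Delta_\Gamma h)\bigr)\big|_{\pd\Omega_+}.
\]
This operator has formal order two. It is smoothing on the wall, and by \eqref{symbol} its principal symbol on $\Sigma$ vanishes. So it maps $H^{17/2}$ to $H^{15/2}$, with a bound involving only a fixed number of derivatives of $z$. Write $Z\CO=\CO Z+[Z,\CO]$ and apply Lemma \ref{lem:calc}. Since $Z$ is elliptic on $\pd\Omega_+$, this gives
\[
\|\CO h\|^*_{L_2H^{s-1/2}}\le C\|h\|^*_{L_2H^{s+1}}\le C\fn .
\]

We conclude that $g=\CB\CJ\phi+O(\fn)$ in $L_2H^s$. Here $\CB\CJ\phi$ is the harmonic function with the same boundary values as $\rho\dv\bu^\flat-b\CJ\phi-\CP_0(c\CN_0W(\bu^\flat))$. The operator $\CB$ has order zero and is covered by Lemma \ref{lem:calc}. Commuting $Z$ with $\CB$ and with $\CJ$, we get
\begin{equation}\label{g}
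\|Zg_0\|_8\le C_0\|Z\phi\|_{10}+C\fn,\qquad
\|g_0\|^*_s\le C\bigl(\|Z\phi\|_{10}+\Theta\|\phi\|_{10}+\fn\bigr).
\end{equation}
The second estimate holds because a harmonic function is controlled by its boundary values.

\emph{Step 4. Contraction.} Define $G'=(G_0',G_1')$ by
\[
G_0'=-E\bigl(\CR g_0+[\CR,v]\CP g_1\bigr),\qquad G_1'=-E\CR\CP g_1 .
\]
Then $\CJ(G_0'+vG_1')=-g_0-v\CP g_1$. By Lemma \ref{lem:calc} and Lemma \ref{lem:id}\,\thetag1, the terms with $g_1$ contribute $O(\fn)$ to $\|G'\|^*$.

Let $\|G\|^\circ$ be the norm $\|G\|^*$ for $s=8$ and $\Theta=1$. In the case $s=8$, estimate \eqref{g} and Lemma \ref{lem:tr} give
\[
\|G'\|^\circ\le C_0(\tau^{-1/2}+\ep^{1/2})\|G\|^\circ .
\]
For general $s$, split $\phi$ into the parts generated by $G_0$ and by $vG_1$. Commute $Z$ with the equation for the first part, and use Lemma \ref{lem:tr} with $s=8$. As $[Z,D]$ has order $k$ and small coefficients, we find
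\[
\|Z\phi\|_{10}\le C_0\tau^{-1/2}\|ZG_0\|_{10}+C\ep^{1/2}\|G\|^* .
\]

We now fix $\tau$ large in terms of the constants $C_0$, hence independently of $s$. Put
\[
A_1=\Theta\|G\|^\circ,\qquad A_2=\|ZG_0\|_{10},\qquad A_3=\|G\|^*,
\]
and let $A_i'$ be the same quantities for $G'$. For any $\delta>0$ and small $\ep$, interpolation gives $\fn\le\delta A_3+C_\delta A_1$. After renaming $\delta$, we get from \eqref{g}
\[
A_1'\le\tfrac14A_1,\qquad A_2'\le\tfrac14A_2+\delta A_3+C_\delta A_1,\qquad A_3'\le C_2A_2+\delta A_3+C_\delta A_1,
\]
with $C_2\ge1$ independent of $\delta$. Take $\delta=1/(16C_2)$. Then $G\mapsto G'$ has norm at most $\frac12$ with respect to $A_3+4C_2A_2+C_3A_1$, if $C_3$ is large.

\emph{Step 5. Conclusion.} For general $f$ we include $f$ in Step 1 and replace $g_0$ by $g_0-f_1$ in Step 4. This adds to $G'$ a term of size $C\|f\|^*_{s+3}$. The resulting affine map has a unique fixed point. By \eqref{res}, the corresponding $(r,y)$ solves \eqref{lin0} as well as \eqref{lin}. It satisfies
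\[
\|(r,y)\|_{s-2}\le C(\|f\|_{s+3}+\Theta\|f\|_{11}).
\]
The map does not depend on $s$, so by uniqueness for $s=8$ neither does its fixed point. Taking finitely many values of $s$ gives \eqref{tame}. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Global existence}

The first two conditions in \eqref{jump} are equivalent to
\[
\bu_+=\bu_-+(\rho_-/\rho_+-1)(\bu_-\cdot\bn-V)\bn\quad\text{on }\Sigma .
\]
Let $\Pi z$ be obtained from $z$ by subtracting from $\bu_+$ the defect in this identity, and from $\bu$ its trace on the wall. Both corrections are extended along normals and cut off. Then $\Pi z$ is admissible, and $\Pi$ fixes admissible states. The right side of the identity does not involve $\bu_+$. Hence $\Pi'(z)\dot z=\dot z$ whenever $\dot z$ satisfies the admissibility conditions linearized at $\Pi z$.

Let $z^{\rm in}$ be a Taylor polynomial in $t$, of high order, of the formal solution minus $e$, cut off to $|t|\le1$. It is as small as we wish in any given norm if the data are close to $e$ in a suitable $C^{k'}$. For $U=(a,w)\in\BR^{N+2}\times K^\alpha_{-\gamma}$, with $\gamma$ from Theorem \ref{thm:eq}, put
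\[
z(U)=\Pi\bigl(e+\chi\,(e(a)-e)+z^{\rm in}+w\bigr),\qquad \CF(U)=1_{t>0}\,F(z(U)).
\]
By compatibility, $z(U)$ has the prescribed initial data and $F(z(U))$ vanishes to high order at $t=0$. The components of $\CF$ corresponding to $f_5$ and $f_6$ vanish identically. We must solve $\CF(U)=0$. All norms now have the weight $-\gamma$.

We claim that there is $m$ with the following property. For every $s$, if $z^{\rm in}$ and $\|U\|_{2m}$ are small and $U$ is smooth, then $\CF'(U)\dot U=f$ is solvable for all $f\in\bigcap_\alpha K^\alpha_{-\gamma}$ with $f_5=f_6=0$, and
\begin{equation}\label{inv}
\|\dot U\|_\alpha\le C\bigl(\|f\|_{\alpha+m}+\|U\|_{\alpha+m}\|f\|_m\bigr)\qquad(0\le\alpha\le s).
\end{equation}
To see this, let $\dot z$ be the solution of $F'(z(U))\dot z=f$ from Theorem \ref{thm:var}, and write
\[
F'(e(a))\dot z=f-\bigl(F'(z(U))-F'(e(a))\bigr)\dot z .
\]
The coefficients of the operator on the right decay like $e^{-\gamma t}$. So Theorem \ref{thm:eq} and the product estimate lower the weight of $\dot z$ by $\gamma$. This costs a fixed number of derivatives and preserves the form of \eqref{tame}.

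Start from a weight $(n+\frac12)\gamma\ge\tau$. After $n+1$ steps, $\dot z=\chi e'(a)\dot a+\dot w$ with $\dot w$ of weight $-\gamma/2$. One more step gives the weight $-\gamma$. Since $\tau$ and $\gamma$ do not depend on $s$, neither does the total loss of derivatives. As $\Pi'\dot z=\dot z$, the pair $\dot U=(\dot a,\dot w)$ proves the claim.

After enlarging $m$, the chain rule and $F(e(a))=0$ also give $\|\CF(U)\|_\alpha\le C(1+\|U\|_{\alpha+m})$ for $\alpha\le s+m$. They show further that $\CF$ has bounded first and second derivatives from $\|\cdot\|_{2m}$ to $\|\cdot\|_m$ near $0$.

We now use Moser's iteration. Let $S_\omega$ be smoothing operators with
\[
\|S_\omega U\|_{\alpha'}\le C\omega^{\alpha'-\alpha}\|U\|_\alpha,\qquad \|U-S_\omega U\|_\alpha\le C\omega^{\alpha-\alpha'}\|U\|_{\alpha'}
\]
for $0\le\alpha\le\alpha'\le s+2m$. They are obtained by spatial extension and parabolic mollification of $e^{\gamma t}w$, with a kernel supported in $t>0$ which has enough vanishing moments.

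Take $A\ge9m$, $s=3A$ and $\omega_{n+1}=\omega_n^{3/2}$. Put $U_0=0$ and $U_{n+1}=U_n-S_{\omega_n}\dot U_n$, where $\dot U_n$ is given by \eqref{inv} for $f=\CF(U_n)$. Let
\[
\delta_n=\|\CF(U_n)\|_m,\qquad B_n=1+\|U_n\|_{s+2m}.
\]
Then $\|\dot U_n\|_0\le C\delta_n$ and $\|\dot U_n\|_s\le CB_n$. By Taylor's formula,
\begin{gather*}
\delta_{n+1}\le C\omega_n^{4m}\delta_n^2+C\omega_n^{2m-s}B_n,\qquad B_{n+1}\le C\omega_n^{2m}B_n,\\
\|U_{n+1}-U_n\|_{A-1}\le C\omega_n^{A-1}\delta_n .
\end{gather*}
Choose $\omega_0$ large, and then the data so close to $e$ that $\delta_0\le\omega_0^{-A}$. By induction,
\[
\delta_n\le\omega_n^{-A},\qquad B_n\le\omega_n^{5m},\qquad \|U_n\|_{A-1}\le C\sum_i\omega_i^{-1}.
\]
Thus the iterates remain small and converge in $\|\cdot\|_{A-1}$ to a zero of $\CF$. Taking $A$ large in terms of $k$, we obtain \thetag1 from the Sobolev embedding.

\subsection{Stability of all regular solutions}

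Decompose a right-hand side $f$ into pieces supported in time intervals of bounded length, and apply Theorem \ref{thm:eq} to each piece. This gives an integer $m$ with the following property. If $w$ vanishes for $t<t_0$ and $F'(e(a))w=f$, then
\begin{equation}\label{point}
\|w(t)-e'(a)\dot a\|_{C^0}\le C\sum_ie^{-\gamma(t_1-i)}N_i,\qquad |\dot a|\le C\sum_iN_i
\end{equation}
for $t_1-1\le t\le t_1$ and some $\dot a=\dot a(t_1)$. Here $N_i$ is the $C^m$ norm of $f$ on $[i-1,i+1]\cap(-\infty,t_1]$. Only times up to $t_1$ enter, because the solution operator is causal.

Put $m_1=4(m+2)$ and $k_1=40m_1$. Let $z$ be as in \thetag2; constants may now depend on $M$. Suppose that at a time $t_0$ all space-time derivatives of $z-e(a)$ of order at most $2m_1$ are bounded by a small number $\delta_0$. This holds for $t_0=0$ and $a=0$ if $\ep$ is small, by interpolation and the recursion of Section 3.

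Subtract from $z-e(a)$ its Taylor polynomial in time of order $m_1$ at $t_0$, cut off to $t\le t_0+1$. Extend the difference $w$ by zero to $t<t_0$. Then $w$ is bounded in $C^{m_1}$. Let $X$ be the supremum of $|w|$ up to time $t_1$. Interpolation gives $\|w\|_{C^{m+2}}\le CX^{3/4}$. Since $F(z)=F(e(a))=0$, the function $f=F'(e(a))w$ satisfies
\[
N_i\le CX^{3/2}+C\delta_01_{\{i\le t_0+2\}}.
\]
By \eqref{point}, $X\le C\delta_0+C(1+t_1-t_0)X^{3/2}$. A continuity argument gives $X\le2C\delta_0$ up to the time $t_1=t_0+\gamma^{-1}|\log\delta_0|$, or up to $T$ if that comes first.

Put $a_1=a+\dot a(t_1)$, so that $|a_1-a|\le C\delta_0$. By \eqref{point},
\[
\|z-e(a_1)\|_{C^0([t_1-1,t_1])}\le C\delta_0^{3/2}.
\]
Interpolation with the $C^{k_1}$ bound shows that our hypothesis holds at $t_1$, with $a_1$ and $\delta_1=\delta_0^{5/4}$ in place of $a$ and $\delta_0$.

Iterating, we get $\|z-e(a_n)\|_{C^0}\le C\delta_n$ on $[t_n,t_{n+1}]$, where $\delta_{n+1}=\delta_n^{5/4}$ and $t_{n+1}\le5\gamma^{-1}|\log\delta_n|$. The increments $|a_{n+1}-a_n|\le C\delta_n$ are summable. A last interpolation proves \thetag2.

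\subsection{Instability}

Let $\CS<0$. We first show that the translates of $e$ are the only nearby equilibria with the same mass and energy. Let $\theta_*$ and $g_*$ be the values of $\theta$ and $\psi+\pi/\rho$ at $e$, and put
\[
\mathsf G=\mathsf E-\theta_*\mathsf S-g_*\mathsf M .
\]
At $e$ the bulk density of $\mathsf G$ equals $-\pi_\pm$, and its first derivatives vanish. Its Hessian in $(\bu,\theta,\rho_+)$ is diagonal, with entries $\rho$, $\rho\kappa/\theta$ and $P_\rho/\rho$. The functional $\sigma|\Gamma|-\pi_-|\Omega_-|-\pi_+|\Omega_+|$ is critical at $\Sigma$, with second variation $\sigma(\CA h,h)$. Hence $e$ is a critical point of $\mathsf G$, with second variation $Q$. Moreover, at $e$,
\[
d\mathsf M=I_1,\qquad d\mathsf S=I_2+(\eta_+-P_\theta/\rho_+)I_1 .
\]
So $d\mathsf M=d\mathsf E=0$ is equivalent to $I_1=I_2=0$.

For a tangent vector to the family $e(a)$, relation \eqref{kernel} gives
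\[
\sigma\CA h=P_\rho\jp\rho\,r/\rho_++\ell\vartheta .
\]
If $I_1=I_2=0$, integration over $\Sigma$ yields $\CS\int_\Sigma h=0$, so the vector is a translation. Thus $(\mathsf M,\mathsf E)$ determines radius and temperature locally, as asserted.

Next we construct the data. By the case of equality in \eqref{Q}, there are constants $r,\vartheta$ which, together with $h=1$ and $\bu=0$, satisfy $I_1=I_2=0$ and $Q<0$. Choose $\dot a$ such that $e'(0)\dot a$ has $h=1$. By density in $L_2$ there is a smooth perturbation $z'$ of $(\rho_+,\theta)$, compactly supported in the phases, such that $e'(0)\dot a+z'$ still satisfies $I_1=I_2=0$ and $Q<0$.

Take the data $e(\ep\dot a)+\ep z'$, with a compactly supported correction of $(\rho_+,\theta)$ of size $O(\ep^2)$ which restores the mass and energy of $e$. These data are compatible, as noted in Section 3. For small $\ep$ they have $\mathsf G<\mathsf G(e)$, that is, $\mathsf S>\mathsf S(e)$.

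Suppose that a solution with these data stays within a small distance $\delta$ of $e$ in $C^3$. Then a sequence of its time translates converges locally in $C^2$ to a solution. By \eqref{entropy}, the entropy of the limit is constant and larger than $\mathsf S(e)$. So the limit has $\nabla\theta=0$, and $\bu=0$ as in the proof of Lemma \ref{lem:stat}. By the equations it is stationary, with constant pressures and constant mean curvature. By Alexandrov's theorem its interface is a sphere.

The limit is therefore an equilibrium near $e$ with the mass and energy of $e$, and hence a translate of $e$. Its entropy equals $\mathsf S(e)$, which is a contradiction. This proves \thetag3. \qed

\end{document}
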